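\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title{Arcs on Punctured Disks Intersecting at Most $k$ Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $M_k(n)$ be the largest number of pairwise non-homotopic essential simple arcs on the $n$-punctured disk that have both ends on the boundary and pairwise intersect at most $k$ times. Bar-Natan showed that $M_2(n)=\binom{n+1}{3}$. We compute $M_3(n)$ and $M_4(n)$ for all $n$, and show that $M_k(n)$ is asymptotic to $n^{k+1}/(k+1)!$ for every fixed $k\ge1$. For arcs from the boundary to a fixed puncture, we find the exact maximum for $k=3$ and its two leading terms for every $k$. The main tool is a recursion in which a puncture is either filled in or replaced by a cross-cap.

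\tableofcontents

\section{Introduction}
On a punctured surface with Euler characteristic $\chi<0$, the largest cliques in the arc graph are the ideal triangulations, which have $3|\chi|$ arcs. If arcs are declared adjacent whenever they intersect at most $k$ times, the cliques are called \emph{$k$-systems}. The corresponding problem for closed curves goes back to \cite{JMM}; see also \cite{MRT,ABG,AG}.

Przytycki \cite{P} proved that the largest $1$-system of arcs on an orientable surface has size $2|\chi|(|\chi|+1)$, and that the largest $k$-system has size $\Theta(|\chi|^{k+1})$. For general $k$, the leading constants in his upper and lower bounds differ by a factor superexponential in $k$. Smith and Przytycki \cite{SP} found the size of the largest $2$-system on a punctured sphere. Here we study arcs with prescribed endpoints.

\begin{Definition}
All \emph{arcs} are simple, essential and unoriented, and converge to punctures at both ends. We identify properly homotopic arcs, and write $i(\alpha,\beta)$ for the geometric intersection number. A \emph{$k$-system} is a set of arcs any two of which satisfy $i(\alpha,\beta)\le k$.

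Let $D_n$ be the disk with $n\ge2$ punctures. We treat $\partial D_n$ as one more puncture, so ends of arcs may slide along it. Let $M_k(n)$ be the largest size of a $k$-system of arcs with both ends at $\partial D_n$. Let $M'_k(n)$ be the largest size of a $k$-system of arcs from $\partial D_n$ to one fixed interior puncture.
\end{Definition}

Przytycki \cite[Theorem 1.7]{P} showed that $M_1(n)=M_1'(n)=\binom n2$. Bar-Natan \cite{BN} showed that $M_2(n)=\binom{n+1}3$, and Douba \cite{D} obtained the same value for $M_2'(n)$. Bar-Natan also observed that the natural guess $M_k(n)=\binom{n+k-1}{k+1}$ fails for $k=n=3$. To our knowledge, neither a formula in $n$ nor the leading constant was known for any $k\ge3$. Our main result is the following.

\begin{Theorem}\label{Main}
For all $n\ge2$,
\begin{align*}
M_3(n)&=\binom n4+\binom n3+\binom n2,\\
M_4(n)&=\binom n5+2\binom n4+3\binom n3+\binom n2.
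\end{align*}
For every $k\ge2$,
\[
\sum_{j=2}^{k+1}\binom nj\le M_k(n)\le\binom n{k+1}+\Big\lfloor\frac k2\Big\rfloor\binom nk+O_k(n^{k-1}).
\]
\end{Theorem}

The guess $\binom{n+k-1}{k+1}$ does better when the endpoints are distinct.

\begin{Theorem}\label{Distinct}
For all $k\ge1$ and $n\ge2$,
\[
\binom{n+k-1}{k+1}\le M'_k(n)\le\binom{n+k-1}{k+1}+O_k(n^{k-1}).
\]
The first inequality is an equality if $k\le3$ or $n\le3$. In particular, $M_3'(n)=\binom{n+2}4$.
\end{Theorem}

Both upper bounds come from one inequality, valid on surfaces of any genus. It involves non-orientable surfaces even if one starts with a disk.

\begin{Definition}
A \emph{marked surface} is a connected, possibly non-orientable surface $S$ of finite type with $\chi(S)<0$, together with two punctures $p,q$ (possibly equal) and a set of disjoint one-sided simple closed curves, called \emph{cores}. An arc is \emph{admissible} if it joins $p$ to $q$ and can be drawn so as to cross each core exactly once.

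For $k\ge0$, let $f_k(S)$ be the largest size of a $k$-system of admissible arcs. Put $f_{-1}(S)=1$, and $f_k(S)=0$ for $k\le-2$.
\end{Definition}

\begin{Definition}
Let $r\ne p,q$ be a puncture of a marked surface $S$ with $\chi(S)\le-2$. Let $S^\bullet$ be obtained by filling in $r$. Let $S^\times$ be obtained from $S^\bullet$ by replacing the point $r$ with the circle $\mu$ of tangent lines at $r$, and adding $\mu$ to the set of cores. Thus a neighbourhood of $\mu$ is a M\"obius band (a \emph{cross-cap}), and $S^\times\ssm\mu=S$.
\end{Definition}

\begin{Theorem}\label{Recursion}
Let $S$ and $r$ be as above, and let $k\ge0$. If $p=q$ and $S$ has no cores, assume that $k\ge1$. Then
\[
f_k(S)\le f_k(S^\bullet)+f_{k-1}(S^\times).
\]
\end{Theorem}

Induction by filling in a puncture is used in \cite{MRT,P,ABG,BN,D}. From \cite[Section 5]{P} we take the idea of recording a once-punctured strip by an arc through its puncture. The papers \cite{P,BN,D} enlarge a system so that such strips account for all the arcs that become homotopic, using case analyses special to $k\le2$. We replace these by a convexity lemma valid for all $k$. The cross-cap then turns the arcs through the puncture into a $(k-1)$-system, so that the step can be repeated. We do not need the corner theorems for square complexes of \cite{BN,D}.

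\section{Proof Plan}
Let $S_{j,m}$ be the disk with $j$ cross-caps and $m$ punctures, marked by the cores of the cross-caps and with $p=q$ the boundary. Let $S'_{j,m}$ be the annulus with $j$ cross-caps and $m$ punctures, with $p,q$ its two ends. Then
\begin{align*}
\chi(S_{j,m})&=1-j-m, & M_k(n)&=f_k(S_{0,n}),\\
\chi(S'_{j,m})&=-j-m, & M'_k(n)&=f_k(S'_{0,n-1}).
\end{align*}
Theorem~\ref{Recursion} reduces the upper bounds to surfaces with $m=0$ or $\chi=-1$. The first two propositions below deal with these, and the third gives the lower bounds.

\begin{Proposition}\label{Disjoint}
We have $f_0(S_{j,0})\le\lfloor j/2\rfloor$ for $j\ge2$, and $f_0(S'_{j,0})\le j$ for $j\ge1$.
\end{Proposition}

\begin{Proposition}\label{Small}
\leavevmode
\begin{enumerate}
\item Each $S_{j,m}$ or $S'_{j,m}$ with $\chi=-1$ has at most one admissible arc.
\item $f_1(S_{3,0})\le3$.
\item $f_l(S'_{2,0})\le l+2$ for all $l\ge0$.
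\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{Lower}
For all $k\ge1$ and $n\ge2$:
\begin{enumerate}
\item $M_k(n)\ge\sum_{j=2}^{k+1}\binom nj$,
\item $M_4(n)\ge\binom n5+2\binom n4+3\binom n3+\binom n2$,
\item $M'_k(n)\ge\binom{n+k-1}{k+1}$.
\end{enumerate}
\end{Proposition}

We prove Proposition~\ref{Lower} in Section~\ref{sec:examples}, Theorem~\ref{Recursion} in Section~\ref{sec:recursion}, and Propositions~\ref{Disjoint} and~\ref{Small} in Section~\ref{sec:base}.

\begin{proof}[Proof of Theorem~\ref{Main} from Theorem~\ref{Recursion} and the propositions]
Fix $k\ge1$, and put $g(j,m)=f_{k-j}(S_{j,m})$ for $j+m\ge2$. If $m\ge1$ and $j+m\ge3$, then
\[
g(j,m)\le g(j,m-1)+g(j+1,m-1).
\]
This is Theorem~\ref{Recursion} when $j\le k$, and holds by our conventions when $j>k$. Set $b_0=b_1=0$, $b_2=1$, and $b_j=g(j,0)$ for $j\ge3$. Then
\begin{equation}\label{eq:pascal}
g(j,m)\le\sum_{s\ge0}b_{j+s}\binom ms .
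\end{equation}
Indeed, for $j+m=2$ the right side is $1$, and Proposition~\ref{Small}(1) applies. For $m=0$ and $j\ge3$ there is nothing to prove. The other cases follow by induction on $m$, using Pascal's rule. Taking $j=0$ gives
\[
M_k(n)\le\sum_{j=2}^{k+1}b_j\binom nj .
\]
The $b_j$ depend only on $k$, and are finite by Lemma~\ref{Finite}. We have $b_{k+1}=1$, and for $k\ge2$ Proposition~\ref{Disjoint} gives $b_k\le\lfloor k/2\rfloor$. This proves the general upper bound and the upper bound for $k=3$. For $k=4$ the remaining coefficient is $b_3=f_1(S_{3,0})\le3$. The lower bounds are Proposition~\ref{Lower}(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Distinct} from Theorem~\ref{Recursion} and the propositions]
Run the same induction on the surfaces $S'_{j,m}$, starting at $j+m=1$, with $b'_0=0$, $b'_1=1$ and $b'_j=f_{k-j}(S'_{j,0})$ for $j\ge2$. It gives
\[
M'_k(n)\le\sum_{j=1}^{k+1}b'_j\binom{n-1}j .
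\]
By Proposition~\ref{Lower}(3) and Vandermonde's identity,
\[
M_k'(n)\ge\binom{n+k-1}{k+1}=\sum_{j=1}^{k+1}\binom k{j-1}\binom{n-1}j .
\]
Propositions~\ref{Disjoint} and~\ref{Small}(3) show that $b'_j\le\binom k{j-1}$ for $j\in\{1,2,k,k+1\}$. The other terms contribute $O_k(n^{k-1})$, and they are absent if $k\le3$ or $n\le3$.
\end{proof}

\section{Helpful Lemmas}
We give each surface with $\chi<0$ a complete hyperbolic metric of finite area. We use the following standard facts, which do not depend on orientability (see \cite{E} and \cite[Chapter 1]{FM}).

Each arc and each core has a unique geodesic representative, which is simple, and distinct geodesics realize the intersection number. In particular, a geodesic admissible arc crosses each geodesic core once. A collection of disjoint, pairwise non-homotopic arcs or cores is carried to its geodesic representative by an ambient isotopy, and disjoint homotopic arcs are parallel.

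The \emph{corners} of a complementary component of a union of transverse arcs are the crossings and punctures on its boundary, counted with multiplicity.

\begin{Lemma}[The bigon criterion, see {\cite[Section 1.2]{FM}}]\label{Bigon}
Let $\alpha,\beta$ be arcs on $S$ meeting transversely in finitely many points. If no component of $S\ssm(\alpha\cup\beta)$ is an unpunctured disk with exactly two corners, then $|\alpha\cap\beta|=i(\alpha,\beta)$.
\end{Lemma}

\begin{Lemma}\label{Finite}
The number $f_k(S)$ is finite.
\end{Lemma}
\begin{proof}
On an orientable surface, the size of a $k$-system of arcs is bounded in terms of $k$ and $\chi$ \cite[Theorem 1.5]{P}. Otherwise, choosing one lift of each arc gives a $k$-system of the same size on the orientation double cover.
\end{proof}

Let $C$ be a union of some of the cores of $S$. We view $S\ssm C$ as a surface with one new puncture for each core in $C$. An arc crossing each of these cores once is cut into disjoint arcs on $S\ssm C$, which we call its \emph{segments}.

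\begin{Lemma}\label{Segments}
Two arcs crossing each core in $C$ once are homotopic if and only if they have the same segments, up to homotopy and counted with multiplicity.
\end{Lemma}
\begin{proof}
Take $C$ geodesic. Its preimage cuts $\mathbb H^2$ into copies of the universal cover of $S\ssm C$. A lift of one of our arcs meets each lifted core at most once, so it crosses exactly those lifted cores that separate its endpoints. Hence the endpoints of the lift determine the segments.

Conversely, suppose that the segments agree. After an ambient isotopy, the two arcs coincide outside thin M\"obius bands around the cores, and each crosses each band in one embedded non-separating arc. Such an arc in a M\"obius band is determined up to homotopy by its endpoints. Indeed, write the band as $\R\times[-1,1]$ modulo $(x,y)\mapsto(x+1,-y)$. A lift from $(0,1)$ to $(t,-1)$ is disjoint from its two neighbouring translates, which forces $|t|<1$, and the endpoints determine $t$ modulo $2$.
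\end{proof}

Finally, we recall the classification of arcs on the four-punctured sphere, viewed as a flat torus modulo $\pm1$ with the branch points removed (compare \cite[Section 2.2]{FM}). An arc joining distinct punctures has a straight representative, whose \emph{slope} is a primitive vector of $\Z^2$, defined up to sign.

\begin{Lemma}\label{Slopes}
For arcs joining distinct punctures of the four-punctured sphere, the following hold.
\begin{enumerate}
\item There are exactly two arcs of each slope. Two distinct arcs have the same slope if and only if they are disjoint and have no common endpoint.
\item If $u\ne v$, an arc of slope $v$ has total intersection number $|\det(u,v)|-1$ with the two arcs of slope $u$.
\item Distinct arcs with the same endpoints have slopes $v\equiv w\pmod 2$, and intersection number $\frac12|\det(v,w)|-1$.
\item The two Dehn twists about the curve separating the arcs of slope $u$ send the slope $v$ to $v\pm2\det(u,v)u$.
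\end{enumerate}
\end{Lemma}

\section{Examples}\label{sec:examples}
The three constructions below prove the three parts of Proposition~\ref{Lower}.

For the first two, identify $D_n$ with the plane punctured at the points $1,\dots,n$ of the $x$-axis, with $\partial D_n$ at infinity. The punctures divide the axis into \emph{gaps}, numbered $0,\dots,n$ from left to right, and these cut $D_n$ into two ideal polygons. The \emph{itinerary} of an arc is the sequence of half-planes and gaps it visits. Suppose that an arc crosses the gaps $g_1,\dots,g_l$ in order, where $l\ge1$, $g_s\ne g_{s+1}$, and $g_1,g_l\notin\{0,n\}$. Then it forms no bigons or half-bigons with the gaps. So it is essential and has the same itinerary as its geodesic representative. In particular, two such arcs are homotopic only if their itineraries agree up to reversal.

\subsection{Polynomials}
This extends the construction with cubics in \cite{BN}.

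\begin{proof}[Proof of Proposition~\ref{Lower}(1)]
Consider the graphs of monic polynomials of degree $k+1$ that do not vanish at $1,\dots,n$. Two of them meet at most $k$ times. The homotopy class of a graph depends only on its signs at $1,\dots,n$, so crossings with the gaps $0$ and $n$ can be removed.

Choose $l$ of the gaps $1,\dots,n-1$, where $1\le l\le k+1$. Put one root in each chosen gap, and the remaining roots outside $[1,n]$. If $l\le k$, moving a spare root from the left of $[1,n]$ to the right changes all the signs. The two resulting itineraries are distinct up to reversal unless $l=1$. The number of distinct arcs obtained is therefore
\[
\binom{n-1}{k+1}+2\sum_{l=2}^k\binom{n-1}l+(n-1)=\sum_{j=2}^{k+1}\binom nj.\qedhere
\]
\end{proof}

\subsection{Hooks}
Let $a<b<c<d$ be non-integer points of the axis. Call one of $[a,b]$, $[c,d]$ the \emph{foot} and the other the \emph{head}. The associated \emph{hook} is the union of the upper semicircles on $[a,d]$ and $[b,c]$, the lower semicircle on the head, and the two downward vertical rays from the endpoints of the foot. It is a simple arc. It is a \emph{left hook} if its foot is $[a,b]$, and a \emph{right hook} otherwise.

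\begin{Lemma}\label{Hooks}
Suppose that two hooks are defined by eight distinct points, and that at least one of them does not have its foot inside the head of the other. Then they meet at most four times.
\end{Lemma}
\begin{proof}
Each hook divides the circle $\R\cup\{\infty\}$ into four intervals. Call the foot and head \emph{lower} and the other two \emph{upper}. Each interval has a \emph{part} of the hook attached to its endpoints, namely a semicircle or a pair of rays in the corresponding half-plane.

The eight points divide the circle into eight intervals. Every second one is lower for both hooks or upper for both hooks; call these four \emph{shared}. Each of the eight points is an endpoint of exactly one shared interval. So if $x$ shared intervals have both endpoints on the first hook, then $x$ have both on the second, and $4-2x$ have one on each.

Consider one part from each hook, in the same half-plane. If their endpoints alternate, they meet at most once, and their intervals overlap in a shared interval with one endpoint on each hook. This accounts for at most $4-2x$ crossings. If their endpoints do not alternate, the parts are disjoint unless a foot lies inside a head. In that case they meet twice, and the foot is a shared interval, so $x\ge1$. By hypothesis this case occurs at most once, so the total is at most $4$.
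\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lower}(2)]
Write $A,B,C,D$ for the gaps containing $a,b,c,d$. Take
\begin{itemize}
\item one left hook for each choice of $1\le A\le B<C<D\le n$;
\item one right hook for each choice of $1\le B<C\le D\le n-1$, with $A=B-1$.
\end{itemize}
These number $\binom{n+1}4$ and $\binom n3$ respectively. Choose all the defining points distinct. Choose the heads of the right hooks last, each so close to the one puncture it contains that it contains no foot.

Lemma~\ref{Hooks} now applies to every pair that includes a right hook. It also applies to two left hooks, since the one with smaller $a$ cannot have its foot in the head of the other. The graph of a polynomial can be scaled towards the axis without changing its class, after which it meets a given hook four times. So the hooks and the polynomial arcs for $k=4$ form a $4$-system.

A left hook crosses the gaps $A,D,C,B$ in order, and a right hook crosses $C,B,A,D$. Neither sequence is monotone, and they have different patterns of ascents and descents, even up to reversal. Hence all our arcs are distinct, and their number is
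\[
\sum_{j=2}^5\binom nj+\binom{n+1}4+\binom n3=\binom n5+2\binom n4+3\binom n3+\binom n2.\qedhere
\]
\end{proof}

\subsection{Spirals}
Put $N=n-1$. Identify $D_n$ with the cylinder $\R\times(\R/\Z)$ punctured at $(s,\frac12)$ for $s=1,\dots,N$, so that our arcs join its two ends. For $a\in\Z^N$ with $a_1=0$, let $\gamma_a$ be the graph, taken modulo $1$, of any continuous function $h$ with $|h(s)-a_s|<\frac12$ for all $s$. Its class depends only on $a$. These classes are distinct, because $\gamma_a$ has algebraic intersection number $a_{s+1}-a_s$ with $[s,s+1]\times\{\frac12\}$. For $y\in\R^N$, put $V(y)=\sum_s|y_{s+1}-y_s|$.

\begin{Lemma}\label{Variation}
If $|y_s-(a_s-a'_s)|\le\frac12$ for all $s$, then $i(\gamma_a,\gamma_{a'})\le V(y)$.
\end{Lemma}
\begin{proof}
Let $e_s=y_s-(a_s-a'_s)$ and $|t|<\frac12$. Represent the two arcs by the functions with values $a_s+\frac12(e_s+t)$ and $a'_s-\frac12(e_s+t)$ at $s$, linear between consecutive integers and constant outside $[1,N]$. The graphs meet where the difference of these functions is an integer. That difference interpolates the values $y_s+t$, so the number of intersections, averaged over $t$, equals $V(y)$.
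\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lower}(3)]
Given $a$, let $x_1=\frac14$, and let $x_{s+1}$ be the point of $[a_{s+1}-\frac14,a_{s+1}+\frac14]$ nearest to $x_s$. Then $x_s=a_s\pm\frac14$ for all $s$. Hence, as $a_{s+1}$ ranges over $\Z$, the number $c_s=2|x_{s+1}-x_s|$ takes each nonnegative integer value exactly once. So exactly $\binom{N+k}{k+1}$ vectors $a$ satisfy
\[
2V(x)=c_1+\dots+c_{N-1}\le k+1 .
\]
Let $a\ne a'$ be two of them, with associated vectors $x,x'$. Then $y=x-x'$ satisfies the hypothesis of Lemma~\ref{Variation}, and $V(y)\le k+1$. Let $s+1$ be the first index at which $a$ and $a'$ differ. Then $y_1=\dots=y_s=0$ and $|y_{s+1}|\ge\frac12$. Replacing $y_1,\dots,y_s$ by $\frac12\operatorname{sign}(y_{s+1})$ preserves the hypothesis and lowers $V(y)$ by $\frac12$. Thus the integer $i(\gamma_a,\gamma_{a'})$ is at most $k$.
\end{proof}

\section{Strips, Cross-caps, and Theorem~\ref{Recursion}}\label{sec:recursion}
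Fix $S$ and $r$ as in Theorem~\ref{Recursion}. Arcs and cores on $S$ are geodesic unless we explicitly move them.

\begin{Definition}
Two distinct disjoint arcs $\alpha,\alpha'$ from $p$ to $q$ \emph{bound a strip} if some component of $S\ssm(\alpha\cup\alpha')$ is an ideal bigon with sides $\alpha,\alpha'$ whose only interior puncture is $r$. Similarly, an arc \emph{bounds a monogon} if it cuts off an ideal monogon whose only interior puncture is $r$. We call these strips and monogons \emph{$r$-regions}.
\end{Definition}

An arc from $p$ to $q$ becomes inessential on $S^\bullet$ exactly when it bounds a monogon. The remaining arcs from $p$ to $q$ fall into \emph{fibres}, according to their homotopy classes on $S^\bullet$. For closed curves, Kent, Leininger and Schleimer \cite{KLS} showed that the analogous fibres are trees. We need only connectivity.

\begin{Lemma}\label{Chain}
Any two arcs in a fibre are joined by a sequence of distinct arcs in that fibre in which consecutive arcs bound a strip.
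\end{Lemma}
\begin{proof}
The two arcs are isotopic on $S^\bullet$. A generic isotopy passes over $r$ finitely many times, transversely, and the class on $S$ changes only at those times. The classes just before and just after such a time are the two sides of a thin neighbourhood of an arc through $r$. If they are distinct, their geodesic representatives bound a strip. Finally, shorten the resulting sequence until no arc is repeated.
\end{proof}

The next lemma says that intersection numbers are convex along such a sequence.

\begin{Lemma}\label{Convex}
Suppose that $\alpha$ bounds a strip $P$ with $\alpha'$ and a strip $Q$ with $\alpha''$, where $\alpha'\ne\alpha''$. If $\beta$ is a core or an arc from $p$ to $q$, then
\[
2\,i(\alpha,\beta)\le i(\alpha',\beta)+i(\alpha'',\beta).
\]
\end{Lemma}
\begin{proof}
Let $\hat S=\mathbb H^2/\langle z\mapsto z+1\rangle$ be the cover of $S$ associated with the cusp $r$. A lift to $\hat S$ of a simple geodesic that does not end at $r$ is the image of a semicircle over an interval $(s,t)$ with $t-s\le1$. Call the image of $(s,t)$ in $\R/\Z$ the \emph{shadow} of the lift. Disjoint lifts have nested or disjoint shadows.

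The open strip $P$ lifts homeomorphically to a neighbourhood $\hat P$ of the cusp. It is bounded by a lift $\hat\alpha$ of $\alpha$ and a lift $\hat\alpha'$ of $\alpha'$, whose shadows $I,I'$ are the two components of the complement of two points in $\R/\Z$. A lift of a simple geodesic meets $\hat P$ if and only if its shadow lies in neither $I$ nor $I'$.

The crossings of $\alpha$ with $\beta$ correspond to the crossings of $\hat\alpha$ with lifts of $\beta$. These correspond in turn to the ends in $I$ of those lifts of $\beta$ that meet $\hat P$. A lift with such an end either has its other end in $I'$ or has shadow containing $I'$, but not both. Hence
\[
i(\alpha,\beta)=c(P)+w(P,\alpha),\qquad i(\alpha',\beta)=c(P)+w(P,\alpha').
\]
Here $c(P)$ counts the lifts of $\beta$ with one end in $I$ and one in $I'$. The number $w(P,\alpha)$ counts the ends in $I$ of lifts of $\beta$ whose shadow contains $I'$, and $w(P,\alpha')$ is defined symmetrically. The same formulas hold for $Q$. Write $J$ and $J''$ for the shadows of the sides of $\hat Q$ over $\alpha$ and $\alpha''$.

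Since $\alpha'\ne\alpha''$, we have $I\ne J$. As $\alpha$ is simple, $I$ and $J$ are nested or disjoint. If $I\subsetneq J$, then a lift of $\alpha$ meets $\hat P$, which is impossible because $\alpha$ is disjoint from $P$. Likewise $J\subsetneq I$ is impossible. So $I$ and $J$ are disjoint, that is,
\[
J\subset I'\quad\text{and}\quad I\subset J''.
\]
Every end counted by $w(P,\alpha)$ is therefore counted by $w(Q,\alpha'')$. Symmetrically, $w(Q,\alpha)\le w(P,\alpha')$. Thus
\begin{align*}
2\,i(\alpha,\beta)&=c(P)+c(Q)+w(P,\alpha)+w(Q,\alpha)\\
&\le c(P)+c(Q)+w(Q,\alpha'')+w(P,\alpha')\\
&=i(\alpha',\beta)+i(\alpha'',\beta).\qedhere
\end{align*}
\end{proof}

\begin{Corollary}\label{Connected}
Let $\mc A$ be a $k$-system of admissible arcs that is maximal under inclusion. Any two arcs of $\mc A$ in the same fibre are joined by a sequence of arcs of $\mc A$ in which consecutive arcs bound a strip.
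\end{Corollary}
\begin{proof}
Let $\alpha_0,\dots,\alpha_l$ be the sequence from Lemma~\ref{Chain}. By Lemma~\ref{Convex},
\[
i(\alpha_t,\beta)\le\max\{i(\alpha_0,\beta),i(\alpha_l,\beta)\}
\]
whenever $\beta$ is a core or lies in $\mc A$. If $\beta$ is a core, the right side is $1$, and the left side is odd because $\alpha_t$ is homotopic to $\alpha_0$ on $S^\bullet$. So $\alpha_t$ is admissible. If $\beta\in\mc A$, the right side is at most $k$. By maximality, $\alpha_t\in\mc A$.
\end{proof}

It remains to count the $r$-regions bounded by arcs of $\mc A$.

\begin{Definition}
The two \emph{spokes} of a strip $P$ are the geodesics in $P$ from $r$ to its ideal vertices. A monogon contains one such geodesic, and its two spokes are this geodesic and a nearby parallel copy. The \emph{spine} of an $r$-region $P$ is the union of $r$ and its two spokes. Let $P^\times$ be the arc on $S^\times$ obtained by smoothing the spine at $r$ and then replacing $r$ by $\mu$.
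\end{Definition}

The arc $P^\times$ crosses $\mu$ once, so it is essential, and its segments with respect to $\mu$ are the spokes. By Lemma~\ref{Segments}, it does not depend on the smoothing. Pushing the spine of a strip off $r$ in the two possible directions gives the two sides of the strip. Pushing the spine of a monogon so that it encloses $r$ gives the side of the monogon.

\begin{Lemma}\label{Injective}
The map $P\mapsto P^\times$ is injective. If the sides of $P$ are admissible, then so is $P^\times$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Segments}, $P^\times$ determines the spokes, and these determine the sides of $P$.

Suppose that $P$ is a strip with admissible sides. Each core of $S$ meets each side once, so it meets $P$ in a single path from one side to the other. These paths are disjoint, and the spine can be drawn in $P$ so as to cross each of them once. If $P$ is a monogon, its side is separating, so it can be admissible only if $S$ has no cores.
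\end{proof}

\begin{Lemma}\label{Drop}
Let $P\ne Q$ be $r$-regions. If one of them is a monogon and they share a spoke, then $i(P^\times,Q^\times)=0$. Otherwise, there are sides $\alpha$ of $P$ and $\beta$ of $Q$ with
\[
i(P^\times,Q^\times)\le i(\alpha,\beta)-1 .
\]
\end{Lemma}
\begin{proof}
Let $a,b$ be the spines, with spokes $a_1,a_2$ and $b_1,b_2$. Spines that cross transversely at $r$ have different tangent lines there, so that crossing disappears on $S^\times$.

Suppose first that $P$ is a monogon whose spokes are parallel to $b_1$. Then $Q$ is a strip, since $Q\ne P$. Draw $a_1$ and $a_2$ on opposite sides of $b_1$. The spines now meet only at $r$, where they cross, so $i(P^\times,Q^\times)=0$.

In the remaining cases, $P$ and $Q$ either share no spoke, or are strips sharing exactly one. If they share one, say $a_1=b_1$, replace $b_1$ by a nearby parallel copy, on the side that makes the spokes of $a$ and $b$ alternate around $r$. Let $c$ be the number of crossings of $a$ and $b$ away from $r$.

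A hyperbolic polygon has at least three corners. Hence a disk component of $S\ssm(a\cup b)$ with at most two corners must be an entire thin region between two parallel spokes. There are two cases.

\emph{Case 1: the spokes of $a$ and $b$ alternate around $r$.} Then $P$ and $Q$ are strips, and we may take $a,b$ smooth and transverse at $r$. So $i(P^\times,Q^\times)\le c$. Now move the puncture from this crossing slightly into one of the four adjacent sectors, choosing the thin one if there is a shared spoke. The spines become representatives of sides $\alpha$ of $P$ and $\beta$ of $Q$, with $c+1$ crossings. Each complementary component keeps its number of corners, and the only possible disk with two corners has been punctured. By Lemma~\ref{Bigon}, $i(\alpha,\beta)=c+1$.

\emph{Case 2: they do not alternate.} Then no spoke is shared. We can make the spokes alternate at the cost of one extra crossing near $r$, so $i(P^\times,Q^\times)\le c+1$.

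Return to the original spines, and choose local coordinates in which $r=(0,0)$, $a$ is $y=|x|$, and $b$ is $y=-|x|$. Near $r$, replace them by $y=|x|-\varepsilon$ and $y=\varepsilon-|x|$. This gives representatives of sides $\alpha$ of $P$ and $\beta$ of $Q$ with $c+2$ crossings; for a monogon it is the push that encloses $r$. The one new complementary component is a bigon containing $r$. The left and right sectors at $r$ each keep one corner, while the upper and lower sectors now have two each. So no component loses a corner, and the thin region of a monogon gains one. By Lemma~\ref{Bigon}, $i(\alpha,\beta)=c+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Recursion}]
Let $\mc A$ be a $k$-system of admissible arcs of size $f_k(S)$, and let $\mc P$ be the set of $r$-regions all of whose sides are in $\mc A$.

The essential images of $\mc A$ on $S^\bullet$ form a $k$-system of admissible arcs, so $\mc A$ meets at most $f_k(S^\bullet)$ fibres. By Corollary~\ref{Connected}, the arcs of $\mc A$ in one fibre are the vertices of a connected graph whose edges are strips in $\mc P$. Such a graph has at most one more vertex than it has edges. The other arcs of $\mc A$ correspond to the monogons in $\mc P$. Hence
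\[
|\mc A|\le f_k(S^\bullet)+|\mc P| .
\]
If $k\ge1$, Lemmas~\ref{Injective} and~\ref{Drop} show that the arcs $P^\times$, for $P\in\mc P$, are distinct and form a $(k-1)$-system of admissible arcs. So $|\mc P|\le f_{k-1}(S^\times)$.

If $k=0$, then $p\ne q$ or $S$ has a core, so $\mc P$ contains no monogons. By Lemma~\ref{Drop}, two distinct strips would have intersecting sides. So $|\mc P|\le1=f_{-1}(S^\times)$.
\end{proof}

\section{Disjoint Arcs, Slopes, and Propositions~\ref{Disjoint} and~\ref{Small}}\label{sec:base}

\begin{proof}[Proof of Proposition~\ref{Disjoint}]
Let $S$ be $S_{j,0}$ or $S'_{j,0}$, and let $\mc A$ consist of $M$ disjoint admissible arcs. We may assume that $M\ge2$. The group $H_1(S;\Z/2)$ is generated by the cores, together with a loop around $p$ if $p\ne q$. Every admissible arc crosses each of these generators once. So any closed curve meets all the arcs of $\mc A$ with the same parity.

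Let $\Gamma$ be the graph with a vertex for each piece of $S$ cut along $\mc A$ and an edge for each arc. A cycle in $\Gamma$ is realized by a closed curve that crosses the arcs of the cycle once each and misses the other arcs. Thus every cycle uses all the edges. There is a cycle, since an arc crossing a core once is non-separating. As $\Gamma$ is connected, it is itself a cycle. So there are $M$ pieces $X$, each with two sides, and
\[
\sum_X\big(1-\chi(X)\big)=M-\big(\chi(S)+M\big)=|\chi(S)| .
\]
No piece is a disk, since the arcs are not homotopic. Every summand is therefore at least $1$, which gives $M\le j$ for $S'_{j,0}$.

Now let $S=S_{j,0}$. The cores are one-sided and generate $H_1(S;\Z/2)$, so a loop reverses orientation if and only if it meets an admissible arc an odd number of times. Hence each piece is orientable, and its summand is at least $2$ unless it is an annulus.

We claim that at most one piece is an annulus. A small loop around $p$ traces a closed walk in $\Gamma$ that visits every edge. The two sides of an annular piece lie on different boundary circles, so the loop always leaves such a piece through the side by which it entered. If there were two annular pieces, the walk would be confined to one of the two paths between them in $\Gamma$, a contradiction. Thus $j-1=|\chi(S)|\ge2M-1$.
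\end{proof}

\begin{proof}[Proof of Proposition~\ref{Small}(1) and (2)]
We take segments with respect to all the cores. By Lemma~\ref{Segments}, they determine an admissible arc.

(1) The segments lie on a three-punctured sphere, where an arc is determined by its endpoints. In each of the five cases, the pairs of endpoints of the segments are the same for all admissible arcs.

(2) An admissible arc on $S_{3,0}$ has four disjoint segments, forming a cycle through the punctures of a four-punctured sphere. By Lemma~\ref{Slopes}(1) and (2), they are the two arcs of a slope $u$ and the two arcs of a slope $v$, where $|\det(u,v)|=1$. The pair $\{u,v\}$ determines the admissible arc.

If $u\ne u'$ are slopes of admissible arcs $\alpha,\alpha'$, then passing to geodesics and using Lemma~\ref{Slopes}(2) gives $i(\alpha,\alpha')\ge2(|\det(u,u')|-1)$. So any two distinct slopes occurring in a $1$-system have determinant $\pm1$, and are therefore distinct modulo $2$. There are thus at most three slopes, and at most three pairs of them.
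\end{proof}

\begin{proof}[Proof of Proposition~\ref{Small}(3)]
Let $\mc A$ be a nonempty $l$-system of admissible arcs on $S'_{2,0}$. Each arc has three segments. The outer two have a common slope $u$, the middle one has a slope $v$ with $|\det(u,v)|=1$, and $(u,v)$ determines the arc.

Draw $\mc A$ by geodesics, perturbed so that no two meet on a core, and collapse the cores to points $r_1,r_2$. Any two arcs now cross transversely at $r_1$, at $r_2$, and at no more than $l$ other points. Push each arc off $r_1$ and $r_2$ in all possible ways, and let $\mc B$ be the resulting set of arcs from $p$ to $q$ on the four-punctured sphere. We identify these arcs with their slopes.

Pushing the arc $(u,v)$ to the same side at both points gives the slope $v$. Pushing it to opposite sides gives the images of $v$ under the two Dehn twists about the curve separating the outer segments, namely $2u\pm v$. These three arcs pairwise intersect at most once. Hence $\mc B$ is an $(l+2)$-system. By Lemma~\ref{Slopes}(3), its slopes are congruent modulo $2$, and the absolute values of their pairwise determinants lie in $\{2,4,\dots,2(l+3)\}$.

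\begin{Claim}
Let $v$ have the greatest Euclidean length in a subset $\mc B'\subset\mc B$. Then $w\mapsto|\det(v,w)|$ is injective on $\mc B'\ssm\{v\}$.
\end{Claim}

Indeed, suppose that $w,w'$ give the same value, and choose signs so that $\det(v,w)=\det(v,w')$. Then $w-w'=tv$, where $t$ is an even integer because $v$ is primitive and $w\equiv w'\pmod2$. If $w,w'$ are distinct slopes, then $|w-w'|<|w|+|w'|\le2|v|$. So $t=0$, a contradiction. This proves the claim.

Taking $\mc B'=\mc B$ gives $|\mc B|\le l+4$. Join two elements of $\mc B$ by an edge if their determinant is $\pm2$. This graph is a forest, since the longest vertex of a cycle would contradict the claim.

Fix $v$, and choose $u_0$ with $\det(v,u_0)=1$. The arcs of $\mc A$ with middle slope $v$ have outer slopes $u_0+tv$, for distinct integers $t$. Each provides the two neighbours $2u_0+(2t\pm1)v$ of $v$ in the forest. So if there are $d\ge1$ such arcs, then $\deg v\ge d+1$. Summing over the non-isolated vertices of the forest,
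\[
|\mc A|\le\sum_{\deg v\ge1}(\deg v-1)\le|\mc B|-2\le l+2.\qedhere
\]
\end{proof}

\section{Discussion and Corollaries}
For $k=1,2$, Section 2 recovers the formulas of Przytycki, Bar-Natan and Douba, in which $M_k(n)=M'_k(n)$. This coincidence does not continue.

\begin{Corollary}
For each $k\ge3$ and all sufficiently large $n$,
\[
M_k(n)<\binom{n+k-1}{k+1}\le M_k'(n).
\]
\end{Corollary}
\begin{proof}
We have $\binom{n+k-1}{k+1}\ge\binom n{k+1}+(k-1)\binom nk$, and $k-1>\lfloor k/2\rfloor$. Now apply Theorems~\ref{Main} and~\ref{Distinct}.
\end{proof}

\subsection{Other surfaces}
The leading constant does not depend on the genus.

\begin{Corollary}
Fix $k\ge1$ and a closed connected surface $F$, orientable or not. Puncture $F$ at $n+1$ points, and let $p,q$ be two of the punctures, possibly equal. The largest $k$-system of arcs from $p$ to $q$ has size
\[
\frac{n^{k+1}}{(k+1)!}+O_{F,k}(n^k).
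\]
\end{Corollary}
\begin{proof}
Keep three punctures, including $p$ and $q$, and apply Theorem~\ref{Recursion} to the other $n-2$. As in \eqref{eq:pascal}, this gives the upper bound $\sum_{j=0}^{k+1}f_{k-j}(F_j)\binom{n-2}j$, where $F_j$ is $F$ with three punctures and $j$ additional cross-caps, marked by their cores. The coefficients are finite and independent of $n$, and the last one is $1$.

For the lower bound, take an example from Proposition~\ref{Lower}(1) or (3), and form the connected sum with $F$ in a small disk that misses all its arcs. The arcs remain essential and distinct, since collapsing the summand recovers the original system.
\end{proof}

\subsection{Further Questions}
We have not determined $M_k(n)$ exactly for $k\ge5$, nor $M'_k(n)$ when $k,n\ge4$.

\begin{Question}
Is $M'_k(n)=\binom{n+k-1}{k+1}$ for all $k$ and $n$? By Section 2, it would suffice to show that $f_{k-j}(S'_{j,0})\le\binom k{j-1}$ for $3\le j\le k-1$. For $k=4$, the only missing inequality is $f_1(S'_{3,0})\le6$.
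\end{Question}

\begin{Question}
For $k\ge5$, does $\big(M_k(n)-\binom n{k+1}\big)\big/\binom nk$ converge as $n\to\infty$, and to what? By Theorem~\ref{Main}, its limit points lie between $1$ and $\lfloor k/2\rfloor$.
\end{Question}

\end{document}
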